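\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Deformations of the $\lambda_g$ and $\lambda_g\lambda_{g-1}$ formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Virasoro constraints in degree $0$}
Let $g\ge2$, and let $k_1,\dots,k_n$ be positive integers. Getzler and
Pandharipande \cite{GP} showed that the degree $0$ Virasoro conjectures for
$\mathbb{P}^1$ and $\mathbb{P}^2$ imply the following formulas, up to
factors depending only on $g$. If $\sum(k_i-1)=2g-3$, then
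\begin{equation}\label{lamg}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\dots\psi_n^{k_n}\lambda_g
=\frac{(2g-3+n)!}{k_1!\dots k_n!}\,
\frac{2^{2g-1}-1}{2^{2g-1}}\frac{|B_{2g}|}{(2g)!} .
\end{equation}
If $\sum(k_i-1)=g-2$, then
\begin{equation}\label{lamgg}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\dots\psi_n^{k_n}\lambda_g\lambda_{g-1}
=\frac{(2g-3+n)!}{(2k_1-1)!!\dots(2k_n-1)!!}\,
\frac{|B_{2g}|}{2^{2g-1}(2g)!} .
\end{equation}
Faber and Pandharipande proved \eqref{lamg} in \cite{FP1,FP2}. Formula
\eqref{lamgg}, conjectured by Faber \cite{F}, follows from Givental's proof
of the Virasoro conjecture for projective spaces \cite{G3}; there are direct
proofs in \cite{LX,BuS}. A proof of the whole Virasoro conjecture has
recently been announced \cite{V}. It gives no further formulas of this kind,
since the degree $0$ invariants of genus $g\ge2$ vanish in dimension greater
than three.

In this paper, we deform \eqref{lamg} in a one-parameter family and
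\eqref{lamgg} in a two-parameter family. The Hodge classes in these families
need not vanish on any boundary divisor, and the equations for
$\sum(k_i-1)$ become inequalities. The dependence of the answer on the $k_i$
is unchanged. We also calculate the constants, and show that neither the
inequalities nor the families can be enlarged, apart from one exceptional
case which we leave open.

\subsection{Chern classes of the Hodge bundles}
Let $\EE=\pi_*\omega$ and $\EE_2=\pi_*\omega^2$ be the bundles of abelian
and of quadratic differentials on $\Mbar_g$, and denote their pullbacks to
$\Mbar_{g,n}$ in the same way. Write
$$
\lambda(t)=\sum_{i=0}^gt^i\lambda_i ,\qquad L(w)=\lambda(-1/w) ,\qquad
\Lambda(w)=w^gL(w) .
$$
Thus $\Lambda(w)$ is the equivariant Euler class of $\EE^\vee$ with weight
$w$. By Mumford's calculations \cite{M} (see also \cite{FP1}),
\begin{gather*}
\lambda(t)=\exp\sum_{j\ge1}(2j-2)!\,t^{2j-1}\ch_{2j-1} ,\qquad
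\lambda(t)\lambda(-t)=1 ,\\
c(\EE_2)=\lambda(1)\exp\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\kappa_m
\quad\text{on $\Mbar_g$.}
\end{gather*}
Here $\ch_k=\ch_k(\EE)$ vanishes for $k\ge2g$, and
$(2g-1)!\ch_{2g-1}=(-1)^{g-1}\lambda_g\lambda_{g-1}$. A
\emph{multiplicative class} is a class $H=\exp\sum h_j\ch_{2j-1}$, with
$h_j\in\C$ independent of $g$. Finally, let
$$
S(u)=\frac{\sinh(u/2)}{u/2}=\exp\sum_{g\ge1}\frac{B_{2g}u^{2g}}{2g\,(2g)!} .
$$

\subsection{The deformation of the formula for curves}
If $a+b=1$ and $\sum(k_i-1)\le2g-3$, then
\begin{equation}\label{one}
\int_{\Mbar_{g,n}}c(\EE_2)\Lambda(a)\Lambda(b)
\prod_{i=1}^n\frac{\psi_i^{k_i}}{(1+2\psi_i)(1+3\psi_i)\dots(1+k_i\psi_i)}
=\frac{(2g-3+n)!}{k_1!\dots k_n!}\,A_g ,
\end{equation}
where
$$
\sum_{g\ge0}A_gu^{2g}=\frac{1}{S(au)S(bu)} .
$$
The denominator in the integrand is $1$ when $k_i=1$, and $n=0$ is allowed.
For $a=0$, the integrand begins with
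$(-1)^g\lambda_g\prod\psi_i^{k_i}$, and the case of equality is
\eqref{lamg}. For $n=0$ and $a\to\infty$, we obtain the formula of Harer and
Zagier for the Euler characteristic of $\mathcal{M}_g$, which was derived
from Hodge integrals in \cite{GLN}.

\subsection{The deformation of the formula for surfaces}
Our main result is that if $a+b+c=\frac12$ and $\sum(k_i-1)\le g-2$, then
\begin{multline}\label{two}
\int_{\Mbar_{g,n}}c(\EE_2)\Lambda(\tfrac12)\Lambda(a)\Lambda(b)\Lambda(c)
\prod_{i=1}^n\frac{\psi_i^{k_i}}
{(1+3\psi_i)(1+5\psi_i)\dots(1+(2k_i-1)\psi_i)}\\
=\frac{(2g-3+n)!}{(2k_1-1)!!\dots(2k_n-1)!!}\,A'_g ,
\end{multline}
where
$$
\sum_{g\ge0}(-4)^gA'_gu^{2g}=\frac{S(u/2)}{S(au)S(bu)S(cu)} .
$$
Formulas \eqref{one} and \eqref{two} are Theorem~\ref{main}.

One coefficient of \eqref{two} extends Faber's formula to every component of
the Chern character. If $1\le j\le g$ and $\sum(k_i-1)\le g-2$, then
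\begin{multline}\label{chern}
(2j-1)!\int_{\Mbar_{g,n}}\ch_{2j-1}\,c(\EE_2)\lambda(-2)^2
\prod_{i=1}^n\frac{\psi_i^{k_i}}{(1+3\psi_i)\dots(1+(2k_i-1)\psi_i)}\\
=\frac{(2g-3+n)!}{\prod_i(2k_i-1)!!}\,
\frac{(2j-2g+1)B_{2j}B_{2g-2j}}{2^{2j-1}(2j)!\,(2g-2j)!} .
\end{multline}
The case $j=g$, $\sum(k_i-1)=g-2$ is \eqref{lamgg}, constant included.

In genus $2$, with $e_2=ab+bc+ca$, the constants are
$$
A_2=\frac{7-28ab+24a^2b^2}{5760} ,\qquad
A'_2=\frac{12e_2^2-e_2+2abc}{46080} .
$$
We have checked both against the known Hodge integrals on $\Mbar_2$, and we
have checked the ratio of the cases $n=1$, $k_1=2$ and $n=0$ of \eqref{two}
for $g=3$, $a=0$.

\subsection{The hypotheses are sharp}
For $r=1$ or $2$, let
$$
f_k(z)=\frac{z^k}{\prod_{j=1}^{k-1}(1+(rj+1)z)} ,\qquad
N_k=\prod_{j=1}^{k-1}(rj+1) .
$$
We say that a class $H$ on $\Mbar_g$ satisfies the \emph{product formula of
step $r$} if, whenever $r\sum(k_i-1)<2g-2$,
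\begin{equation}\label{PF}
\int_{\Mbar_{g,n}}c(\EE_2)H\prod_{i=1}^nf_{k_i}(\psi_i)
=\frac{(2g-3+n)!}{(2g-3)!\,N_{k_1}\dots N_{k_n}}\int_{\Mbar_g}c(\EE_2)H .
\end{equation}
For each choice of the $k_i$ outside this range, \eqref{one} and \eqref{two}
fail for generic values of the parameters (Corollary~\ref{sharp}).

Theorem~\ref{unique} shows that the multiplicative classes which satisfy the
product formula of step $1$ in all genera are exactly those in \eqref{one}
and their limits. It shows the same for step $2$ and \eqref{two}, provided
that the coefficient of $\lambda_1$ in $H$ is not $-4$. We do not know
whether $\lambda(-2)^2$ is the only solution with that coefficient.

\subsection{The method, and earlier work}
Each product formula follows from a vanishing statement. This statement
expresses that a pole of the Gromov-Witten potential of a Calabi-Yau
fivefold has no subleading terms. Step $1$ corresponds to rational curves
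with normal bundle $\mathcal{O}(-1)^2\oplus\mathcal{O}^2$, and step $2$ to
those with normal bundle $\mathcal{O}(-2)\oplus\mathcal{O}^3$. We deduce the
second case from the first, by means of a fivefold which contains one curve
of the second kind and many of the first.

The vanishing for step $1$ is a short consequence of the $x$-$y$ swap
formula of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin
\cite{ABDKS}, and we make no claim of novelty for it. The absence of
subleading poles is known as the conifold gap, and has been studied for
threefolds in \cite{CGYZ,CCFZ}. The use of the swap formula to obtain a
vanishing rule, and from it a gap, appears in \cite{XY}.

The equivariant theory of Calabi-Yau fivefolds is due to Brini and Schuler
\cite{BS}; see also \cite{S,GPS}. The two generating functions above are
membrane indices in the sense of those papers. Brini and Schuler obtained
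the first for the resolved conifold with a two-dimensional torus action, and
met it again in the leading pole of local $\mathbb{P}^2$. Our use of degree
$1$ localization to find the constants follows \cite{FP1}.

\section{Brackets and graph sums}

\subsection{Brackets}
Let $H$ be a multiplicative class, and let $Y\in\C[[z]]$ have constant term
$Y_0\ne0$. For $g\ge0$, $2g-2+n>0$ and $p_i\in\C[[z]]$, define
$$
\<p_1,\dots,p_n\mid H\>_g^Y=\sum_{m\ge0}\frac{Y_0^{2-2g-n-m}}{m!}
\int_{\Mbar_{g,n+m}}H\prod_{i\le n}p_i(\psi_i)
\prod_{i>n}\psi_i\bigl(Y_0-Y(\psi_i)\bigr) .
$$
The sum is finite, and is homogeneous of degree $2-2g-n$ in $Y$. The string
and dilaton equations give the following identities, in which $H$ is omitted
and $Y'$ is formally small:
\begin{align}
\<p_1,\dots,p_n\>_g^{Y+Y'}&=\sum_{m\ge0}\frac1{m!}
\<p_1,\dots,p_n,\underbrace{-zY',\dots,-zY'}_{m}\>_g^Y ,\label{taylor}\\
\<zY,p_1,\dots,p_n\>_g^Y&=(2g-2+n)\<p_1,\dots,p_n\>_g^Y ,\label{dilaton}\\
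\<Y,p_1,\dots,p_n\>_g^Y&=\sum_{i=1}^n
\Bigl\<p_1,\dots,\frac{p_i(z)-p_i(0)}z,\dots,p_n\Bigr\>_g^Y .\label{string}
\end{align}

Fix $s\ne0$, and put
$$
\sigma_d(z)=\frac1{1-dz/s} ,\qquad
P_g(d_1,\dots,d_n)=\<\sigma_{d_1},\dots,\sigma_{d_n}\mid H\>_g^{\sigma_1} .
$$
Let $\mathcal{D}_r$ be the set of positive integers congruent to $1$ modulo
$r$. We say that $(H,s)$ has a \emph{gap of step $r$ in genus $g$} if
$$
P_g(d_1,\dots,d_n)=0\quad\text{whenever $n\ge1$, $d_i\in\mathcal{D}_r$ and
$\textstyle\sum(d_i-1)<2g-2$.}
$$
This condition is empty for $g\le1$.

\begin{lemma}\label{gapPF}
If $(\lambda(1)H,-1)$ has a gap of step $r$ in genus $g\ge2$, then $H$
satisfies the product formula of step $r$ on $\Mbar_g$.
\end{lemma}
\begin{proof}
Here $\sigma_1=1/(1+z)$. If $Y=\exp(-\sum t_mz^m)$, the push-forward of the
additional points in the bracket is the class $\exp\sum t_m\kappa_m$ on
$\Mbar_{g,n}$. After multiplication by $\psi_1\dots\psi_n$, we may replace
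$\kappa_m$ by the sum of $\sum_i\psi_i^m$ and the pullback of $\kappa_m$
from $\Mbar_g$. Hence the left side of \eqref{PF} equals
$\<f_{k_1}\sigma_1,\dots,f_{k_n}\sigma_1\mid\lambda(1)H\>_g^{\sigma_1}$.

The rational function $N_kf_k\sigma_1-z\sigma_1$ vanishes at infinity. It is
therefore a linear combination of the $\sigma_d$ with $d\in\mathcal{D}_r$
and $d-1\le r(k-1)$. Expand the bracket accordingly, and remove the
insertions $z\sigma_1$ by \eqref{dilaton}. The gap kills every term except
$\<z\sigma_1,\dots,z\sigma_1\>/\prod N_{k_i}$, which is the right side of
\eqref{PF}.
\end{proof}

\subsection{Graph sums}\label{graphs}
Take an $m$-dimensional inner product space, with a vector $1$ and dual
bases $D_i$ and $D^i$. Let $R_j(\,\cdot\,;z)$ be $m$ linear maps from it to
$\C[[z]]$, such that $R_j(1;0)\ne0$ and
$$
E_{jk}(z,z')=\frac{\delta_{jk}-\sum_iR_j(D_i;z)R_k(D^i;z')}{z+z'}
$$
is a power series. The \emph{graph sum} of genus $g\ge2$ runs over stable
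graphs of genus $g$ without legs, whose vertices are coloured by the indices
$j$, each weighted by the inverse of its number of automorphisms. An edge
carries $E_{jk}$. A vertex of genus $g'$ and colour $j$ applies
$\<\,\cdots\mid1\>_{g'}^{R_j(1;z)}$ to the series on its half-edges.

Let
$$
\gamma_w(z)=\exp\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}\Bigl(\frac zw\Bigr)^{2k-1}
$$
be the Stirling series of $\Gamma(w/z)$. We use Mumford's formula, together
with the composition law for Givental's action, in the following form
\cite{G3}, \cite[Section~2]{PPZ}: \emph{the graph sum does not change if
$R_j$ is divided by $\gamma_w$ and the class $L(w)$ is inserted at each
vertex of colour $j$.} This operation may be repeated.

\subsection{Stationary phase}
If $x$ has a nondegenerate critical point $o$, and $\varphi$ is a $1$-form
holomorphic near $o$, let $\{\varphi\}\in\C[[z]]$ be the stationary phase
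expansion at $o$ of
$$
(2\pi z)^{-1/2}\int e^{-(x-x(o))/z}\varphi .
$$
It is defined up to a sign which is independent of $\varphi$, and
$\{dx\}=0$. If $h$ is formally small, and $U$ is the difference between the
critical values of $x+h$ and $x$, then
\begin{equation}\label{perturb}
\{\varphi\}_{x+h}=e^{U/z}\{e^{-h/z}\varphi\}_x .
\end{equation}

Our basic example is
$$
x_0=v_1\log\eta+v_2\log(\eta-1) ,\qquad s=v_1+v_2 ,
$$
with critical point $\eta_0=v_1/s$. Put
$G=\gamma_{-v_1}\gamma_{-v_2}\gamma_s$ and $(a)_k=\Gamma(a+k)/\Gamma(a)$.
Euler's beta integral and Stirling's formula give, for all integers $k$,
\begin{equation}\label{beta}
\Bigl\{\eta^k\frac{d\eta}\eta\Bigr\}
=\Bigl(-\frac{v_1s}{v_2}\Bigr)^{-1/2}G(z)\mu_k(z) ,\qquad
\mu_k=\frac{(-v_1/z)_k}{(1-s/z)_k} .
\end{equation}
Moreover, $v_2\{d\eta/(\eta-1)\}=-v_1\{d\eta/\eta\}$. For $k\ge1$, we have
$$
\mu_k=\frac{v_1(v_1-z)\dots(v_1-(k-1)z)}{(s-z)(s-2z)\dots(s-kz)} .
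$$
This function vanishes at infinity, and its poles are simple and lie among
the points $s/d$, $1\le d\le k$. If $v_1=v_2$, it has a pole at such a point
exactly when $d$ is odd.

\section{The product formula of step $1$}

\begin{theorem}\label{step1}
Let $v_1$, $v_2$ and $s=v_1+v_2$ be nonzero, and let
$H=L(-v_1)L(-v_2)L(s)$. Then $(H,s)$ has a gap of step $1$ in every genus.
\end{theorem}
\begin{proof}
By continuity, we may assume that $v_2/s$ is irrational. Let $\omega_{g,n}$
be the differentials of topological recursion on the rational curve
$$
x=v_1\log\eta+v_2\log(\eta-\delta) ,\qquad y=\eta .
$$
They are holomorphic at $\eta_i=\infty$, where we use the coordinate
$X=e^{-x/s}=\eta^{-1}(1-\delta/\eta)^{-v_2/s}$.

First let $\delta=1$, and put $\xi=1/(\eta-\eta_0)$. Since
$\xi\,dx=s\,d\eta/\eta(\eta-1)$, the series $z\{d\xi\}=\{\xi\,dx\}$ is
proportional to $G$, while $\{dy\}$ is proportional to $G\sigma_1$. The
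formula of Eynard \cite{E} and Dunin-Barkowski, Orantin, Shadrin and Spitz
\cite{DOSS} for a curve with one branch point therefore reads, up to a
nonzero factor,
$$
\omega_{g,n}=\sum_{l_1,\dots,l_n}
\<z^{l_1},\dots,z^{l_n}\mid H\>_g^{\sigma_1}
\prod_{i=1}^nd\Bigl(\Bigl(-\frac d{dx}\Bigr)^{l_i}\xi\Bigr)(\eta_i) .
$$
The coefficient of $X^d$ in $\xi$ is
$(-1)^{d-1}\binom{dv_2/s-1}{d-1}\ne0$, and $-d/dx$ multiplies $X^d$ by
$d/s$. Now restore $\delta$ by rescaling $\eta$. We find that the
coefficient of $\prod d(X_i^{d_i})$ in $\omega_{g,n}$ is a nonzero constant
times
\begin{equation}\label{scaling}
\delta^{\sum(d_i-1)-(2g-2)}P_g(d_1,\dots,d_n) .
\end{equation}

On the other hand, by \cite[Proposition~3.1 and Remark~3.4]{ABDKS},
$\pm\omega_{g,n}$ is the coefficient of $\hbar^{2g-2+n}$ in
$$
\prod_{i=1}^n\biggl(\sum_{l\ge0}\Bigl(d_i\frac1{dx_i}\Bigr)^l[u_i^l]\,
e^{-u_i(S(u_i\hbar\partial_{\eta_i})\hat x_i-x_i)}\biggr)
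\sum_\tau\prod_{i=1}^n
\frac{d\eta_i}{\eta_i-\eta_{\tau(i)}+\frac\hbar2(u_i+u_{\tau(i)})} ,
$$
where $\tau$ runs over the $n$-cycles and
$$
\hat x=\frac{v_1}{S(\hbar\partial_\eta/v_1)}\log\eta
+\frac{v_2}{S(\hbar\partial_\eta/v_2)}\log(\eta-\delta) .
$$
This coefficient is built, by finitely many sums, products and derivatives,
from the functions
$$
\frac1{\eta_i} ,\quad\frac1{\eta_i-\delta} ,\quad\frac1{\eta_i-\eta_j} ,\quad
\frac{d\eta_i}{dx_i}=\frac{\eta_i(\eta_i-\delta)}{s\eta_i-v_1\delta} .
$$
Their expansions for $|\eta_1|\gg\dots\gg|\eta_n|\gg1$ have coefficients
polynomial in $\delta$, and so does the change of coordinate from $1/\eta$
to $X$. Thus \eqref{scaling} is a polynomial in $\delta$.
\end{proof}

\section{A family of Calabi-Yau fivefolds}

Let $w_1,w_2,w_3,t\in\C$ be algebraically independent over $\Q$, and put
$$
w_4=-w_1-w_2-w_3 ,\qquad\ee=w_1w_2w_3w_4 ,\qquad
\gamma=\gamma_{w_1}\gamma_{w_2}\gamma_{w_3}\gamma_{w_4} .
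$$
Given a word $(\iota_1,\dots,\iota_m)$ in the letters $1$ and $2$, let
$v_j=w_{\iota_j}$ and $t_j=t+v_1+\dots+v_j$.

The torus $\{g\in(\C^*)^m\mid\prod g_i=1\}$ acts on $\C^{2m}$ by
$(p_i,q_i)\mapsto(g_ip_i,g_i^{-1}q_i)$. Let $W$ be the semi-projective toric
quotient whose $j$th chart is the locus where $q_i\ne0$ for $i<j$ and
$p_i\ne0$ for $i>j$. Define
$$
Z=\{p_iq_i=\mathsf z_{\iota_i}\text{ for all }i\}\subset W\times\C^4 ,
$$
where $\mathsf z_1,\dots,\mathsf z_4$ are the coordinates on $\C^4$. Then
$Z$ is a smooth toric fivefold. A four-dimensional torus acts on it, with
weight $w_b$ on $\mathsf z_b$ and weight $-t$ on $\prod p_i$. The origin
$o_j$ of the $j$th chart has tangent weights
$$
-t_{j-1} ,\qquad t_j ,\qquad w_b\quad(b\ne\iota_j) ,
$$
whose sum is zero. The compact invariant curves form a chain
$C_1,\dots,C_{m-1}$, where $C_j$ joins $o_j$ to $o_{j+1}$ and has weight
$t_j$ at $o_j$.

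The divisors $D_i=\{q_i=0\}$ form a basis of the localized equivariant
cohomology. The restriction of $D_i$ to $o_j$ is $v_i$, $t_j$ or $0$,
according as $i>j$, $i=j$ or $i<j$. Write
$Q^\beta=\prod\alpha_i^{D_i\cdot\beta}$, so that
$Q^{C_j}=\alpha_j/\alpha_{j+1}$. Let $N_{g,\beta}$ be the unpointed
Gromov-Witten invariants of $Z$, defined by localization \cite{GrP}, and let
$F_g=\sum_\beta N_{g,\beta}Q^\beta$.

\begin{theorem}\label{mirror}
Let $\{\ \}_j$ denote stationary phase at the $j$th critical point of
$$
x=t\log\zeta+\sum_{i=1}^mv_i\log(\zeta-\alpha_i) .
$$
For $g\ge2$, $F_g$ is the expansion for $|\alpha_1|\ll\dots\ll|\alpha_m|$ of
the graph sum with
$$
R_j(1;z)=\ee^{-1/2}\gamma\Bigl\{\frac{d\zeta}\zeta\Bigr\}_j ,\qquad
R_j(D_i;z)=\ee^{-1/2}\gamma
\Bigl\{\frac{v_i\,d\zeta}\zeta-\frac{v_i\,d\zeta}{\zeta-\alpha_i}\Bigr\}_j .
$$
\end{theorem}
\begin{proof}
Let
$$
J_j(D;z)=D|_{o_j}+\sum_{\beta\ne0}Q^\beta
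\Bigl\<D,\frac{[o_j]}{z-\psi}\Bigr\>_{0,\beta} .
$$
Its coefficients are rational in $z$, and we expand them at $z=0$. By
Givental's localization theorem \cite{G2,G3} (see \cite{Z} for noncompact
targets), $F_g$ is the graph sum with
\begin{equation}\label{givental}
R_j(D;z)=e^{U_j/z}J_j(D;-z)\prod_ww^{-1/2}\gamma_w(z) .
\end{equation}
Here $w$ runs over the tangent weights at $o_j$, and $U_j$ is the unique
series in $Q$ without constant term for which \eqref{givental} has no
negative powers of $z$.

Along the chain, the tangent bundles of $Z$ and $W$ differ in equivariant
$K$-theory by trivial bundles, so that $Z$ and $W$ have the same series
$J_j$. The restriction to $o_j$ of the $I$-function of $W$, evaluated at
$-z$, is
\begin{equation}\label{I}
\sum_{(n_i)_{i\ne j}}\frac{(-t_{j-1}/z)_k}{(1-t_j/z)_k}
\prod_{i\ne j}\frac{(v_i/z)_{n_i}}{n_i!}
\prod_{i<j}\Bigl(\frac{\alpha_i}{\alpha_j}\Bigr)^{n_i}
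\prod_{i>j}\Bigl(\frac{\alpha_j}{\alpha_i}\Bigr)^{n_i} ,
\end{equation}
where $n_i\ge0$ and $k=\sum_{i>j}n_i-\sum_{i<j}n_i$. As $z\to\infty$, each
nonzero $n_i$ contributes a factor $O(1/z)$, and so does the first fraction
if $k\ne0$. Hence \eqref{I} is $1+O(z^{-2})$, and by the toric mirror
theorem \cite{G1,CCIT} it equals $J_j(1;-z)$.

Substitute $\zeta=\alpha_j\eta$. Up to a constant, $x$ becomes
\begin{multline*}
t_{j-1}\log\eta+v_j\log(\eta-1)+\ell_j\\
+\sum_{i<j}v_i\log\Bigl(1-\frac{\alpha_i}{\alpha_j\eta}\Bigr)
+\sum_{i>j}v_i\log\Bigl(1-\frac{\alpha_j\eta}{\alpha_i}\Bigr) ,
\end{multline*}
where $\ell_j=\sum_iD_i|_{o_j}\log\alpha_i$. Treat the last two sums as a
perturbation. By \eqref{perturb}, \eqref{beta} and the binomial theorem,
$$
\Bigl\{\frac{d\zeta}\zeta\Bigr\}_j
=\Bigl(-\frac{t_{j-1}t_j}{v_j}\Bigr)^{-1/2}
\gamma_{-t_{j-1}}\gamma_{-v_j}\gamma_{t_j}\,e^{U/z}J_j(1;-z) .
$$
It follows that $U=U_j$, and we obtain the formula for $R_j(1;z)$. Multiply
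this identity by $e^{-(U+\ell_j)/z}$ and apply
$-z\alpha_i\,\partial/\partial\alpha_i$. On the left, the integrand is
multiplied by $\alpha_i\,\partial x/\partial\alpha_i$. On the right, the
divisor equation replaces $J_j(1;-z)$ by $J_j(D_i;-z)$. This gives the
formula for $R_j(D_i;z)$.
\end{proof}

\begin{corollary}\label{rational}
For $g\ge2$, $F_g$ is a rational function of the ratios $\alpha_i/\alpha_j$.
It is unchanged when the pairs $(\alpha_i,\iota_i)$ are permuted, and is
regular wherever the $\alpha_i$ are nonzero and distinct.
\end{corollary}
\begin{proof}
The graph sum is independent of the signs of the $R_j$, and is a symmetric
rational function of the critical points. The inner product is given by
$(D,D')=\sum_jR_j(D;0)R_j(D';0)$, so none of the data depend on the order of
the punctures $\alpha_i$. This proves the first two assertions. It also
shows that $F_g$ is regular where the $\alpha_i$ are nonzero and distinct
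and the critical points are nondegenerate.

Every compact curve in $Z$ lies in the locus $\prod p_i=\prod q_i=0$, which
is proper over $\C^4$. For $\beta\ne0$, we may therefore push the virtual
class, of dimension $2-2g$, forward to $\C^4$. This shows that
$\ee N_{g,\beta}$ is a polynomial of degree $2g+2$ in the weights. By
Lagrange interpolation, $F_g-N_{g,0}$ is a linear combination of its values
at any $2g+3$ values of $t$.

The critical points solve $\sum v_i\zeta/(\zeta-\alpha_i)=-t$. For given
nonzero distinct $\alpha_i$, they are nondegenerate for all but finitely
many $t$. We choose the interpolation points to avoid these exceptions.
\end{proof}

\section{The collision of two punctures}\label{collide}

By symmetry, it suffices to let $\alpha_2$ approach $\alpha_1$. Put
$\alpha_1=1$, $\alpha_2=e^\delta$ and $\zeta=e^y$, and keep the other
punctures fixed and generic. Near $y=\delta=0$, we have
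$$
x=v_1\log y+v_2\log(y-\delta)+h(y,\delta) ,
$$
with $h$ holomorphic. Dropping a constant, we assume that $h(0,\delta)=0$.
In the coordinate $\eta=y/\delta$, the phase is
$x_0(\eta)+h(\delta\eta,\delta)$, again up to a constant. One critical point
tends to $\eta_0$, and we give it the colour $0$. The other critical points
stay nondegenerate, and their series $R_k$ are holomorphic at $\delta=0$.

Let $s=v_1+v_2$. Let $r=1$ if $v_1\ne v_2$, and $r=2$ if $v_1=v_2$. As in
Section~\ref{graphs}, we divide $R_0$ by $\gamma G$, keeping the name $R_0$,
and insert the class
\begin{equation}\label{H}
H=L(w_1)L(w_2)L(w_3)L(w_4)L(-v_1)L(-v_2)L(s)
\end{equation}
at the vertices of colour $0$. Define $C$, up to sign, by
\begin{equation}\label{C}
C^{-2}=-\ee s^3/v_1v_2 .
\end{equation}
Let $\mathcal{I}$ be the space of series
$\sum_{d\in\mathcal{D}_r}\delta^dc_d\,\sigma_d(z)$ with
$c_d\in\C[[\delta]]$.

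\begin{lemma}\label{local}
\textup{(i)} $R_0(D_i;z)\in\C[[\delta]]+\mathcal{I}$.

\textup{(ii)} $R_0(1;z)=C\delta\sigma_1+Y'$, where $Y'=O(\delta^2)$ and
$zY'\in\mathcal{I}$.

\textup{(iii)} For $k\ne0$, $E_{0k}$ is a combination of the
$\delta^d\sigma_d(z)$, $d\in\mathcal{D}_r$, with coefficients in
$\C[[\delta,z']]$. Likewise, $E_{00}$ is a combination of the
$\delta^{d+d'}\sigma_d(z)\sigma_{d'}(z')$, $d,d'\in\mathcal{D}_r$, with
coefficients in $\C[[\delta]]$.
\end{lemma}
\begin{proof}
Each form $\varphi$ in Theorem~\ref{mirror} is the sum of constant multiples
of $d\eta/\eta$ and $d\eta/(\eta-1)$, and of a form
$\delta\,p(\delta\eta,\delta)\,d\eta$ with $p$ holomorphic. In
\eqref{perturb}, we have $U=O(\delta)$. The coefficient of $\delta^N$ in
$e^{(U-h)/z}\varphi$ is thus a $\C[1/z]$-linear combination of
$d\eta/(\eta-1)$ and the forms $\eta^kd\eta/\eta$, $0\le k\le N$.

By \eqref{beta}, the coefficient of $\delta^N$ in $R_0$ is a rational
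function of $z$, bounded at infinity. Its poles away from $0$ are simple and
lie at points $s/d$ with $d\in\mathcal{D}_r$ and $d\le N$. It has no pole at
$0$, because $R_0$ is a power series in $z$. This proves (i).

For (ii), take $\varphi=\delta\,d\eta$. The term $1$ of $e^{(U-h)/z}$
contributes $C\delta\sigma_1$. Every other term contributes a multiple of
$\delta^2\mu_k/z^l$ with $k,l\ge1$. Hence the coefficients of $zY'$ vanish
at infinity, and the preceding description of the poles gives
$zY'\in\mathcal{I}$.

Since the numerator of $E_{0k}$ vanishes at $z=-z'$,
$$
E_{0k}=-\sum_i\frac{R_0(D_i;z)-R_0(D_i;-z')}{z+z'}\,R_k(D^i;z') .
$$
The first part of (iii) follows from (i) and the identity
$$
\frac{\sigma_d(z)-\sigma_d(-z')}{z+z'}=\frac ds\,\sigma_d(z)\sigma_d(-z') .
$$
For $k=0$, the same formulas show that each coefficient of $E_{00}$ in
$\delta$ is a combination of the $\sigma_d(z)$. By symmetry, it is a
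combination of the $\sigma_d(z)\sigma_{d'}(z')$. By (i), the residue at
$z=s/d$, $z'=s/d'$ is $O(\delta^{d+d'})$.
\end{proof}

\begin{theorem}\label{pole}
Let $g\ge2$. If $(H,s)$ has a gap of step $r$ in every genus less than $g$,
then, as $\delta\to0$,
$$
F_g=\<~\mid H\>_g^{R_0(1;z)}+O(1) .
$$
If it also has a gap in genus $g$, then
$F_g=(C\delta)^{2-2g}P_g(\emptyset)+O(1)$.
\end{theorem}
\begin{proof}
Expand each vertex of colour $0$ about $Y=C\delta\sigma_1$ by
\eqref{taylor}. The expansion converges $\delta$-adically, since
$Y'=O(\delta^2)$. By Lemma~\ref{local}, a vertex of genus $g'$ becomes a sum
of terms
$$
\delta^{d_1+\dots+d_n}(C\delta)^{2-2g'-n}P_{g'}(d_1,\dots,d_n) ,\qquad
d_i\in\mathcal{D}_r ,
$$
with coefficients regular in $\delta$. If $n\ge1$ and there is a gap in
genus $g'$, such a term is regular. The vertices of the other colours are
regular as well.

In a stable graph of genus $g$ with an edge and no legs, every vertex has
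genus less than $g$. Hence only the graph with no edges and one vertex of
colour $0$ can have a pole. If there is a gap in genus $g$, only the term
$n=0$ of its expansion can have a pole.
\end{proof}

When $r=1$, the class \eqref{H} is $L(w_3)L(w_4)L(s)$, with $s=-w_3-w_4$. By
Theorem~\ref{step1}, the second conclusion of Theorem~\ref{pole} then holds
for all $g\ge2$.

\section{The product formula of step $2$}

\begin{theorem}\label{step2}
Let $w_1,\dots,w_4$ be nonzero numbers with sum zero, let $s=2w_1$, and let
$$
H=L(s)L(-w_1)L(w_2)L(w_3)L(w_4) .
$$
Then $(H,s)$ has a gap of step $2$ in every genus.
\end{theorem}
\begin{proof}
We may assume that the weights are generic, and that the theorem holds in
genus less than $g$, where $g\ge2$. Take the word $(1,1,2,\dots,2)$ of length
$m=2g$. The class \eqref{H} for the collision of $\alpha_1$ and $\alpha_2$
is then the class $H$ of the theorem.

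We first show that the polar part of $F_g$ at this collision does not depend
on the other punctures. The rational function
$\Li_{3-2g}(Q)=\sum_{d\ge1}d^{2g-3}Q^d$ is regular on
$\mathbb{P}^1\setminus\{1\}$, and
\begin{equation}\label{Li}
\Li_{3-2g}(e^{-\delta})=(2g-3)!\,\delta^{2-2g}+O(1) .
\end{equation}
The collisions of $\alpha_i$ and $\alpha_j$ with $i\le2<j$ have $r=1$. By
Corollary~\ref{rational} and Theorem~\ref{pole}, there is a constant $K$
such that
$$
F_g-K\sum_{i\le2<j}\Li_{3-2g}(\alpha_i/\alpha_j)
$$
has poles in $(\C^*)^m$ only along $\alpha_1=\alpha_2$ and along
$\alpha_j=\alpha_k$ with $j,k\ge3$. Put $\alpha_1=1$ and
$\alpha_2=e^\delta$. The coefficients of the negative powers of $\delta$ in
$F_g$ are then rational functions of $\alpha_3,\dots,\alpha_m$ with no pole
along $\alpha_j=1$.

To calculate these coefficients, give $\theta_k$ the weight $k$, and put
$$
Y_\theta=\ee^{-1/2}G^{-1}\{d\eta\}_{x_0+\sum_{k\ge1}\theta_k\eta^k} ,\qquad
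\Psi(\theta)=\<~\mid H\>_g^{Y_\theta}\in\C[[\theta_1,\theta_2,\dots]] .
$$
With $\rho_j=1/(1-\alpha_j)$, we have
$h(y,\delta)=\sum_k(h_k+h_k^0(\delta))y^k$, where $h_k^0$ does not depend on
the $\rho_j$, and
$$
\sum_{k\ge1}h_ky^k=w_2\sum_{j\ge3}\log\bigl(1+\rho_j(e^y-1)\bigr) .
$$
By Theorem~\ref{pole} and the induction hypothesis,
$$
F_g=\delta^{2-2g}\Psi(\theta)+O(1) ,\qquad
\theta_k=\delta^k\bigl(h_k+h_k^0(\delta)\bigr) .
$$
The polar coefficients are thus polynomials in the $\rho_j$. Having no pole
along $\alpha_j=1$, they are constant.

Each $h_k$ is a linear combination of the first $k$ power sums of the
$\rho_j$, in which the $k$th occurs. Hence $h_1,\dots,h_{2g-3}$ are
algebraically independent. Suppose that the first nonzero component $\Psi_N$
of $\Psi$ of positive weight has $N<2g-2$. The coefficient of
$\delta^{2-2g+N}$ in $F_g$ is then $\Psi_N(h_k+h_k^0(0))$, which is not
constant. We conclude that
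\begin{equation}\label{Psi}
\Psi_N=0\quad\text{for }0<N<2g-2 .
\end{equation}

It remains to deduce the gap. The proof of Lemma~\ref{local}(ii) shows that
$$
-z(Y_\theta-C\sigma_1)=C\sum_{d\text{ odd}}\xi_d(\theta)\sigma_d ,
$$
where $\xi_d$ has no constant term and no terms of weight less than $d-1$.
By \eqref{perturb}, the coefficient of $\theta_k$ on the left is a nonzero
multiple of $\mu_{k+1}-\eta_0^k\mu_1$. For odd $d\ge3$, the function $\mu_d$
has a pole at $s/d$, so the monomial $\theta_{d-1}$ occurs in $\xi_d$. The
lowest weight parts of $\xi_3,\xi_5,\dots$ are therefore algebraically
independent.

By \eqref{string},
\begin{equation}\label{P1}
P_g(1,d_1,\dots,d_n)=\frac{d_1+\dots+d_n}s\,P_g(d_1,\dots,d_n) .
\end{equation}
Together with \eqref{taylor}, this gives
$$
\Psi=C^{2-2g}\sum_{n\ge0}\frac1{n!}\sum_{d_i\ge3\text{ odd}}
P_g(d_1,\dots,d_n)\prod_{i=1}^n\xi_{d_i}e^{d_i\xi_1/s} .
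$$
Among the nonzero terms with $n\ge1$, if there are any, let $N$ be the least
value of $\sum(d_i-1)$. Algebraic independence gives $\Psi_N\ne0$, so that
$N\ge2g-2$ by \eqref{Psi}. The cases in which some $d_i$ equal $1$ follow
from \eqref{P1}.
\end{proof}

\section{The constants}

Take the word $(1,2)$ or $(1,1)$, and let $Q=\alpha_1/\alpha_2$. By
Corollary~\ref{rational}, $F_g$ is regular away from $Q=1$: this includes
$Q=0$, where $F_g$ is a power series, and $Q=\infty$, by symmetry.
Theorems~\ref{step1}, \ref{pole} and \ref{step2}, with \eqref{Li}, show that
$F_g$ is the sum of a constant and a multiple of $\Li_{3-2g}(Q)$. Comparing
the coefficient of $Q$ with the pole, we obtain
\begin{equation}\label{deg1}
(2g-3)!\,N_{g,1}=C^{2-2g}P_g(\emptyset) ,\qquad g\ge2 .
\end{equation}

We calculate the degree $1$ invariants by localization. For
$x_1+\dots+x_4=1$, let
$$
V(u;x)=1+\sum_{g\ge1}u^{2g}\int_{\Mbar_{g,1}}
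\frac{\Lambda(1)\prod_{j=1}^4\Lambda(-x_j)}{1-\psi_1} .
$$
Put $\epsilon=t+w_1$ and $x=(t,-w_2,-w_3,-w_4)/\epsilon$. A fixed stable map
of degree $1$ consists of $C_1$ and a contracted curve, possibly empty, at
each end. Hence
\begin{equation}\label{loc}
\sum_{g\ge0}u^{2g}N_{g,1}=\frac{v_1v_2}\ee\,V(u\epsilon;x)V(u\epsilon;x') ,
\end{equation}
where
$$
x'=\begin{cases}(1-x_1,1-x_2,-x_3,-x_4)&\text{for the word $(1,2)$,}\\
(2-x_1,-x_2,-x_3,-x_4)&\text{for the word $(1,1)$.}\end{cases}
$$

\begin{lemma}\label{V}
The product $V(u\epsilon;x)V(u\epsilon;x')$ equals
$$
\frac1{S(w_3u)S(w_4u)}\qquad\text{or}\qquad
\frac{S(w_1u)}{S(w_2u)S(w_3u)S(w_4u)} ,
$$
for the word $(1,2)$ or $(1,1)$ respectively.
\end{lemma}
\begin{proof}
Let
$$
V^*(u;x)=\exp\sum_{g\ge1}\frac{B_{2g}u^{2g}}{2g\,(2g+1)!}
\sum_{j=1}^4B_{2g+1}(x_j) ,
$$
where $B_{2g+1}(x)$ is the Bernoulli polynomial. The sum
$B_{2g+1}(x)+B_{2g+1}(l-x)$ equals $-(2g+1)x^{2g}$, $0$ and
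$(2g+1)(1-x)^{2g}$ for $l=0$, $1$ and $2$. Both assertions therefore hold
for $V^*$, and it suffices to prove that $V=V^*$. The two series agree at
order $u^2$, where both coefficients are $e_3(x)/24$, with $e_3$ the third
elementary symmetric function.

We next prove the assertion for $V$ and the word $(1,2)$. We have just seen
that it holds at order $u^2$. For $g\ge2$, equations \eqref{H}, \eqref{C}
and \eqref{deg1} show that $N_{g,1}$ depends only on $w_3$ and $w_4$. We may
therefore specialize to $w_2=-w_3$ and $w_1=-w_4$. At $o_1$, the factor
$\Lambda(w_2)\Lambda(w_3)$ becomes $(-w_3^2)^g$, and the remaining three
weights have sum zero. The degree $1$ case of the Mari\~no-Vafa formula
\cite{LLZ,OP} states that
$$
1+\sum_{g\ge1}u^{2g}\int_{\Mbar_{g,1}}
\frac{\Lambda(1)\Lambda(\tau)\Lambda(-1-\tau)}{1-\psi_1}
=\frac{u/2}{\sin(u/2)} .
$$
Thus $V(u\epsilon;x)=1/S(w_3u)$. In the same way,
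$V(u\epsilon;x')=1/S(w_4u)$.

Let $\Delta(x)$ be the coefficient of $u^{2g}$ in $\log(V/V^*)$. It is a
symmetric polynomial on the hyperplane $\sum x_j=1$, and we have shown that
$$
\Delta(x_1,x_2,x_3,x_4)=-\Delta(1-x_1,1-x_2,-x_3,-x_4) .
$$
Apply this once more, with the indices $2$ and $3$ exchanged. We get
$\Delta(x)=\Delta(x_1,x_2-1,x_3+1,x_4)$. By symmetry, $\Delta$ is invariant
under a lattice of full rank in the hyperplane, so it is constant. The
displayed equation then gives $\Delta=0$.
\end{proof}

\begin{theorem}\label{main}
Let $g\ge2$, $n\ge0$ and $k_i\ge1$. Formula \eqref{one} holds if $a+b=1$ and
$\sum(k_i-1)\le2g-3$. Formula \eqref{two} holds if $a+b+c=\frac12$ and
$\sum(k_i-1)\le g-2$.
\end{theorem}
\begin{proof}
Both formulas are polynomial in the parameters, which we may thus assume to
be nonzero. Equations \eqref{deg1} and \eqref{loc} and Lemma~\ref{V} are
identities of rational functions of the weights, so we may specialize them
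to $s=-1$. Note that $L(-1)=\lambda(1)$.

For \eqref{one}, take the word $(1,2)$ and $(w_3,w_4)=(a,b)$. By
Theorem~\ref{step1} and Lemma~\ref{gapPF}, the class $L(a)L(b)$ satisfies
the product formula of step $1$. We have
$$
C^{-2}=\frac\ee{v_1v_2}=ab ,\qquad
P_g(\emptyset)=(ab)^{-g}\int_{\Mbar_g}c(\EE_2)\Lambda(a)\Lambda(b) .
$$
By \eqref{deg1}, \eqref{loc} and Lemma~\ref{V}, the integral equals
$(2g-3)!\,A_g$.

For \eqref{two}, take the word $(1,1)$ and
$(w_1,w_2,w_3,w_4)=(-\frac12,a,b,c)$. By Theorem~\ref{step2} and
Lemma~\ref{gapPF}, the class $L(\frac12)L(a)L(b)L(c)$ satisfies the product
formula of step $2$. This time $C^{-2}=\ee/v_1v_2=-2abc$, and
$$
P_g(\emptyset)=\Bigl(\frac{abc}2\Bigr)^{-g}\int_{\Mbar_g}
c(\EE_2)\Lambda(\tfrac12)\Lambda(a)\Lambda(b)\Lambda(c) .
$$
The same three results show that the integral equals $(2g-3)!\,A'_g$.
\end{proof}

\begin{corollary}\label{sharp}
Formula \eqref{chern} holds. If $\sum(k_i-1)$ exceeds the bound in
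\eqref{one} or \eqref{two}, that formula fails for generic values of the
parameters.
\end{corollary}
\begin{proof}
In \eqref{two}, put $(a,b,c)=(y,\varepsilon-y,\frac12-\varepsilon)$. We have
$$
\Lambda(y)\Lambda(\varepsilon-y)=\bigl(y(\varepsilon-y)\bigr)^g
\Bigl(1+\varepsilon\sum_{j\ge1}(2j-1)!\ch_{2j-1}y^{-2j}
+O(\varepsilon^2)\Bigr)
$$
and $S(u)^{-2}=\sum_l(1-2l)B_{2l}u^{2l}/(2l)!$. The coefficient of
$\varepsilon y^{2g-2j}$ gives \eqref{chern}.

Beyond the bounds, the left sides of \eqref{one} with $a=0$ and of
\eqref{chern} with $j=g$ vanish for reasons of dimension, and the right
sides do not.
\end{proof}

\section{Uniqueness of the deformations}

\begin{theorem}\label{unique}
Let $H=\exp\sum h_j\ch_{2j-1}$ be a multiplicative class.

\textup{(i)} $H$ satisfies the product formula of step $1$ in every genus
$g\ge2$ if and only if $H=\lambda(p_1)\lambda(p_2)$, where
$p_1+p_2+p_1p_2=0$.

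\textup{(ii)} Suppose that $h_1\ne-4$. Then $H$ satisfies the product
formula of step $2$ in every genus $g\ge2$ if and only if
$$
H=\lambda(-2)\lambda(p_1)\lambda(p_2)\lambda(p_3) ,\qquad
2(p_1p_2+p_2p_3+p_3p_1)+p_1p_2p_3=0 .
$$
\end{theorem}
\begin{proof}
When the $p_i$ are nonzero, these classes are proportional to those of
Theorem~\ref{main}, with parameters $-1/p_i$. By continuity, they satisfy
the product formulas for all admissible $p_i$.

For the converse, note that \eqref{PF} is linear in $H$. Suppose that two
solutions $H$ and $H'$ first differ in the coefficient $h_g$, where $g\ge2$.
On $\Mbar_g$, their difference is a nonzero multiple of
$\lambda_g\lambda_{g-1}H$, so this class also satisfies \eqref{PF}.

In case (i), there is a solution $H'$ in the family with any given
$h_1=p_1+p_2$. Suppose that it first differs from $H$ in $h_g$. Apply
\eqref{PF} to $\lambda_g\lambda_{g-1}H$, with $n=1$. For $k_1=2g-2$, the
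left side vanishes for reasons of dimension, so the integral on the right is
zero. Taking $k_1=g-1$, we obtain
$\int\psi_1^{g-1}\lambda_g\lambda_{g-1}=0$, contrary to \eqref{lamgg}.

In case (ii), let $e_i$ be the elementary symmetric functions of
$2,p_1,p_2,p_3$. The condition on the $p_i$ is $e_3=0$, and the first and
third power sums of these four numbers are then $e_1=h_1+4$ and
$e_1^3-3e_1e_2$. We may choose $e_1$ and $e_2$ freely, and then choose $e_4$
so that $2$ is a root. Since $h_1\ne-4$, there is a solution $H'$ in the
family with the same $h_1$ and $h_2$ as $H$.

Suppose that $H'$ first differs from $H$ in $h_g$, where $g\ge3$. By
\eqref{chern}, the class $\lambda_g\lambda_{g-1}\lambda(-2)^2$ satisfies
\eqref{PF}. Hence so does
$$
\lambda_g\lambda_{g-1}\bigl(H-\lambda(-2)^2\bigr)
=(h_1+4)\lambda_g\lambda_{g-1}\lambda_1+\text{terms of higher degree.}
$$
Take $n=1$, first with $k_1=g-1$ and then with $k_1=g-2$. As before, we find
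that $\int\psi_1^{g-2}\lambda_g\lambda_{g-1}\lambda_1=0$. But
$\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\Mbar_{g,1}$, and
$12\lambda_1=\kappa_1-\psi_1$ modulo boundary divisors. By \eqref{lamgg},
$$
12\int_{\Mbar_{g,1}}\psi_1^{g-2}\lambda_g\lambda_{g-1}\lambda_1
=\Bigl(\frac{(2g-1)(2g-3)}3-1\Bigr)
\int_{\Mbar_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1} ,
$$
which is nonzero for $g\ge3$.
\end{proof}

\end{document}
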